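\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\Mp}{\mathcal M_+(\Ob)}
\newcommand{\io}{\int_\Omega}
\newcommand{\E}{\mathcal E}
\newcommand{\Tm}{T_{\max}}
\allowdisplaybreaks

\title{When does an attraction-repulsion chemotaxis system\\ smooth out arbitrary measures?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the Neumann problem for
\[
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+\xi\nabla\cdot(u\nabla w),\quad
\tau v_t=\Delta v+\alpha u-\beta v,\quad \tau w_t=\Delta w+\gamma u-\delta w
\]
in a smooth bounded domain of $\R^n$, $n\ge2$, when $u$ starts from an arbitrary nonnegative Radon measure of mass $m$. Let $\zeta=\xi\gamma-\chi\alpha$. For $n=2$ and $\tau\in\{0,1\}$ we construct global classical solutions whenever $\zeta m>-4\pi$. If $\tau=1$, both signals may start from arbitrary nonnegative Radon measures as well. For $\tau=0$ we obtain such solutions in every dimension if $\zeta>0$, and also if $\zeta=0$ provided that $n\le3$ or $\chi(\beta-\delta)\ge0$. For $\tau=0$ we show that $4\pi$ is optimal, and that no other parameters allow all measures to be smoothed out with at most polynomial growth as $t\searrow0$. The result on measure-valued signals fails in every dimension $n\geq3$.
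\\[0.5em]
\textbf{Keywords:} attraction-repulsion; Keller--Segel; measure data; smoothing; critical mass\\
\textbf{MSC 2020:} 35Q92 (primary); 35A01; 35B65; 35K55; 92C17
\end{abstract}

\section{Introduction}

Chemotactic aggregation can concentrate a population in a point. It is therefore natural to ask which mechanisms can undo such a concentration. We consider this question for a population $u$ that secretes both an attractant $v$ and a repellent $w$:
\begin{equation}\label{P}
\left\{\begin{aligned}
u_t&=\Delta u-\chi\nabla\cdot(u\nabla v)+\xi\nabla\cdot(u\nabla w)&&\text{in }\Omega\times(0,\infty),\\
\tau v_t&=\Delta v+\alpha u-\beta v&&\text{in }\Omega\times(0,\infty),\\
\tau w_t&=\Delta w+\gamma u-\delta w&&\text{in }\Omega\times(0,\infty),\\
0&=\partial_\nu u=\partial_\nu v=\partial_\nu w&&\text{on }\partial\Omega\times(0,\infty).
\end{aligned}\right.
\end{equation}
Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded domain with smooth boundary, $\chi,\xi\ge0$, $\alpha,\beta,\gamma,\delta>0$ and $\tau\in\{0,1\}$. We put
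\[
\zeta:=\xi\gamma-\chi\alpha,\qquad \sigma:=\chi(\beta-\delta),
\]
and write $\Mp$ for the nonnegative Radon measures on $\Ob$ with the vague topology.

\paragraph{Prior work.}
For regular data and $\zeta>0$, solutions are global if $\tau=0$ \cite{TW} or $n=2$ \cite{LT}. The balanced case $\zeta=\tau=0$ is treated for $n\le3$ in \cite{LLM}, and in $\R^4$ it exhibits a critical mass \cite{HO}. For attraction in planar domains, the mass $4\pi$ is the known threshold for regular data \cite{Bi,GZ,NSY,Na,HW}; see \cite{FS} for two signals and \cite{Ho} for the critical mass itself.

For measure data, the parabolic-elliptic Keller--Segel system in two dimensions is well understood, particularly in the whole plane \cite{SS2,BM,BZ,FT}. Results for fully parabolic Keller--Segel systems with rough data concern small mass \cite{Bi}, large relaxation time \cite{BGK}, one dimension \cite{Wi} or logistic damping \cite{La}. The closest work, and to our knowledge the best result for \eqref{P}, is due to Heihoff \cite{H2}, extending \cite{H1}. It gives global classical solutions for $u_0\in\Mp$ of mass $m$ in three situations:
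\begin{itemize}
\item $\tau=1$, $n=2$, $\zeta\ge0$ and $v_0,w_0\in W^{1,r}(\Omega)$ with $r\in(\frac65,2)$;
\item $\tau=0$, $n=2$ and $\zeta m\ge-C_\Omega$ with an unspecified small constant $C_\Omega>0$;
\item $\tau=0$, $n=3$, $\zeta\ge0$ and $u_0\in L^p(\Omega)$ for some $p>1$.
\end{itemize}

\paragraph{Main result.}
We remove all regularity assumptions on the data, identify the constant, extend it to $\tau=1$, and treat all dimensions when $\tau=0$.

\begin{theorem}\label{T1}
Let $u_0\in\Mp$ with $m:=u_0(\Ob)>0$, and if $\tau=1$ let $v_0,w_0\in\Mp$. Assume one of
\begin{align}
&n=2,\quad \tau\in\{0,1\},\quad \zeta m>-4\pi;\tag{A}\label{A}\\
&n\ge2,\quad\tau=0,\quad\zeta>0;\tag{B}\label{B}\\
&n\ge2,\quad\tau=0,\quad\zeta=0,\quad\text{and $n\le3$ or $\sigma\ge0$}.\tag{C}\label{C}
\end{align}
Then \eqref{P} has a nonnegative classical solution with $u\in C^{2,1}(\Ob\times(0,\infty))$ and $v,w\in C^{2,\tau}(\Ob\times(0,\infty))$ such that, as $t\searrow0$,
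\begin{equation}\label{trace}
u(t)\to u_0\quad\text{and, if $\tau=1$,}\quad v(t)\to v_0,\quad w(t)\to w_0\qquad\text{in }\Mp.
\end{equation}
Moreover, with constants that depend on the data only through their masses:
\begin{enumerate}
\item[(a)] $\sup_{t\ge t_0}\|u(t)\|_{L^\infty}\le C(t_0)$ for all $t_0>0$. Under \eqref{B} or \eqref{C} there is $K>0$ with
\begin{equation}\label{poly}
\|u(t)\|_{L^\infty}\le C(1+t^{-K})\qquad\text{for all }t>0,
\end{equation}
and $K=1$ under \eqref{B}.
\item[(b)] For some $\theta>0$, all $t\in(0,\frac12)$ and all $\varphi\in C^1(\Ob)$ we have $|\io u(t)\varphi-\int_{\Ob}\varphi\,du_0|\le Ct^\theta\|\nabla\varphi\|_{L^\infty}$.
\end{enumerate}
If $\tau=1$ and $v_0$ lies in $L^p(\Omega)$, $1\le p<\infty$, or in $W^{1,r}(\Omega)$, $1<r<2$, then $v(t)\to v_0$ in that space. The same holds for $w$.
\end{theorem}

To describe the limits of this result, call a nonnegative classical solution on some interval $(0,T)$ that satisfies \eqref{trace} a \emph{local solution}.

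\begin{theorem}\label{T2}
Let $u_0$ be the point mass of size $m>0$ at $a\in\Ob$.
\begin{enumerate}
\item[(i)] If $\tau=0$, $n=2$, $\zeta m<-4\pi$ and $a\in\partial\Omega$, there is no local solution.
\item[(ii)] If $\tau=0$, $n=4$, $\zeta=0$, $\alpha\sigma m<-64\pi^2$ and $a\in\Omega$, there is no local solution.
\item[(iii)] Let $\tau=0$, and suppose either $n\ge3$ and $\zeta<0$, or $n\ge5$, $\zeta=0$ and $\sigma<0$. Then no local solution satisfies \eqref{poly} near $t=0$, whatever $C$ and $K$ are.
\item[(iv)] If $\tau=1$, $n\ge3$, $\chi>0$, $\zeta=\sigma=0$ and $a\in\Omega$, there is $v_0\in\Mp$ such that no local solution with $w_0=0$ exists.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{Cor}
Let $\tau=0$. Every nonzero $u_0\in\Mp$ gives rise to a global classical solution satisfying \eqref{trace} and a bound of the form \eqref{poly} if and only if \eqref{B} or \eqref{C} holds.
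\end{corollary}

For $\tau=1$ we do not prove nonexistence when $\zeta m<-4\pi$. The uniform bounds do fail there: for $\xi=0$, simply connected planar $\Omega$ and $\chi\alpha m\in(4\pi,\infty)\setminus4\pi\mathbb N$, there are unbounded solutions with regular data \cite{HW}. We also leave open the endpoint $\zeta m=-4\pi$, smaller masses in (ii), the removal of the growth condition in (iii), and uniqueness. The case $\tau=1$, $n\ge3$, $\zeta>0$ contains the regularity problem for the chemorepulsion system \cite{CLM} and is not addressed.

\paragraph{Approach.}
As in \cite{H2}, we regularize the data, work with $z=\xi w-\chi v$ (a substitution from \cite{TW}), and use time-weighted energies. In \cite{H2} the initial trace comes from a bound for $u\nabla z$ in $L^1$ up to $t=0$. We instead estimate how far mass moves between the times $t$ and $2t$ by means of the energy dissipation.

Measure-valued signals inject energy of order $1/t$, which is exactly too much for this argument. We therefore localize the energy, with a weight adapted to the test function and to the initial signals (Lemmas \ref{L:en}, \ref{L:weight} and \ref{L:move}). For $\zeta<0$, smoothing comes from a functional inequality that holds up to the mass $4\pi/|\zeta|$ (Lemma \ref{L:static}).

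Several ingredients are borrowed. The two energies are those of \cite{Bi,GZ,NSY} and \cite{CLM}. Symmetrization and conformal boundary coordinates go back to \cite{Na,SS1}, and related weighted moments appear in \cite{BZ,We,FT}. The bound $C/t$ is familiar for Newtonian repulsion in the whole space \cite{SV}.

\section{Smooth data and approximate solutions}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $A:=1-\Delta$ with Neumann conditions. The kernel $p_s$ of the Neumann heat semigroup is symmetric and satisfies \cite{EI}
\begin{equation}\label{gauss}
p_s(x,y)+s^{\frac12}|\nabla_xp_s(x,y)|+s|\partial_sp_s(x,y)|\le Cs^{-\frac n2}e^{-c|x-y|^2/s},\qquad 0<s\le1 .
\end{equation}
Hence, for $j\in\{0,1\}$, $1\le p\le q\le\infty$ and $s>0$,
\begin{equation}\label{LpLq}
\|\nabla^je^{s\Delta}f\|_q\le C\big(1+s^{-\frac j2-\frac n2(\frac1p-\frac1q)}\big)\|f\|_p .
\end{equation}
The bound with $j=1$ also holds for $e^{s\Delta}\nabla\cdot f$ if $f\cdot\nu=0$.

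Fix $M\ge\max\{\alpha m/\beta,\gamma m/\delta\}$, at least as large as the masses of $v_0$ and $w_0$ if $\tau=1$. Consider smooth nonnegative data satisfying the Neumann conditions, with $u(0)>0$, $\io u(0)=m$ and $\io v(0),\io w(0)\le M$. By \cite[Lemma 3.1]{TW}, such data yield a classical solution on a maximal interval $[0,\Tm)$, and $u$ is unbounded if $\Tm<\infty$. We call such solutions \emph{regular}. They are smooth for $t>0$ and satisfy $u>0$, $\io u=m$ and $\io v,\io w\le M$. In particular, time shifts of regular solutions are regular.

Our approximate solutions $(u_\varepsilon,v_\varepsilon,w_\varepsilon)$ are the regular solutions with data $e^{\varepsilon\Delta}u_0$ and, if $\tau=1$, $e^{\varepsilon\Delta}v_0$ and $e^{\varepsilon\Delta}w_0$. In the a priori estimates of Sections 2--5, $(u,v,w)$ denotes an arbitrary regular solution and $T:=\min\{1,\Tm\}$. The positive constants $c,C$ may depend on $\Omega$, the parameters, $m$ and $M$, but not on the solution.

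With $z:=\xi w-\chi v$ and $V:=\nabla(\log u+z)$, the first equation reads $u_t=\nabla\cdot(uV)$, and $V\cdot\nu=0$. Let
\[
k(s):=\xi\gamma e^{-\delta s}-\chi\alpha e^{-\beta s}.
\]
Then $k(0)=\zeta$. If $\zeta=0$, then $k'(0)=\alpha\sigma$ and $|k(s)|\le Cse^{-cs}$. For $\tau=0$,
\begin{equation}\label{zrep}
z=\int_0^\infty k(s)e^{s\Delta}u\,ds,\qquad \Delta z=-\zeta u-\int_0^\infty k'(s)e^{s\Delta}u\,ds .
\end{equation}

\begin{lemma}\label{L:drift}
For $q>n$ there are $p,C>0$ such that the following holds. If $0\le t_0<t_1<T$ and $\|\nabla z\|_q\le B$ on $(t_0,t_1)$, then $\|u(t)\|_\infty\le C(1+B)^p(t-t_0)^{-n/2}$ on $(t_0,t_1]$.
\end{lemma}
\begin{proof}
Fix $r\in(n,q)$ and let $\frac1p=\frac1r-\frac1q$. Then $\|u\nabla z\|_r\le Bm^{1/p}\|u\|_\infty^{1-1/p}$. Let $N:=\sup_{(t_0,t_1]}(t-t_0)^{n/2}\|u(t)\|_\infty<\infty$. Duhamel's formula on $(\frac{t_0+t}2,t)$ and \eqref{LpLq} give $N\le C+CBN^{1-1/p}$, because $\frac12+\frac n{2r}<1$. Young's inequality finishes the proof.
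\end{proof}

\section{A priori estimates that degenerate at time zero}

\subsection{The planar case}

Since \eqref{B} and \eqref{C} are treated separately, it suffices here to assume
\begin{equation}\tag{A$'$}\label{A'}
n=2,\qquad\zeta m>-4\pi,\qquad\text{and $\tau=1$ or $\zeta<0$.}
\end{equation}
If $\zeta\ne0$, let $Y\geq0$ solve $\tau Y_t+AY=u$, with $Y(0)=0$ if $\tau=1$. If $\zeta=0$, put $Y:=0$. We decompose
\[
z=\zeta Y+h+g,\qquad h:=\tau\big(\xi e^{-\delta t}e^{t\Delta}w(0)-\chi e^{-\beta t}e^{t\Delta}v(0)\big).
\]
For $\tau=1$ we have $g(t)=\int_0^t(k(s)-\zeta e^{-s})e^{s\Delta}u(t-s)\,ds$. For $\tau=0$ the same formula holds with upper limit $\infty$ and $u(t)$ in place of $u(t-s)$. As $|k(s)-\zeta e^{-s}|\le Cse^{-cs}$, \eqref{LpLq} gives
\begin{equation}\label{gY}
\|\nabla g\|_\infty\le C,\qquad \|Y\|_{W^{1,r}}\le C_r\quad\text{for }1\le r<2 .
\end{equation}
With $d\mu:=\tau(v(0)+w(0))\,dy$, \eqref{gauss} yields for $t\le1$
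\begin{equation}\label{hb}
|h|+t^{\frac12}|\nabla h|+t|h_t|+t|\Delta h|\le\frac Ct\io e^{-c|x-y|^2/t}\,d\mu(y)\le \frac Ct .
\end{equation}

Let $\Psi:\Ob\to[0,1]$ be Lipschitz, with $\Psi\equiv1$ if $\tau=0$, and put $\omega:=\Psi^2$ and $\zeta_+:=\max\{\zeta,0\}$. Define
\begin{align*}
E_\Psi&:=\io\omega\Big(u\log u+u(\zeta Y+h)-\frac\zeta2(|\nabla Y|^2+Y^2)\Big),\\
L_\Psi&:=\io\omega\Big(u\log u+\frac\zeta2(|\nabla Y|^2+Y^2)\Big),\\
D_\Psi&:=\io\omega\big(u|V|^2+\tau Y_t^2+\zeta_+u^2\big),\\
R&:=1+\io u\log^2u+\|Y\|_\infty^2+\|Y\|_{H^1}^2,\\
Z_\Psi&:=\io\omega u(|h_t|+|\Delta h|)+\io u\big(h^2|\nabla\Psi|^2+|\nabla h||\nabla\Psi|\big)+(1+\|\nabla\Psi\|_\infty^2)R .
\end{align*}
We omit the index when $\Psi\equiv1$.

\begin{lemma}\label{L:en}
Assume \eqref{A'}. There is $\lambda$, with $\lambda=0$ if $\zeta\le0$ and $\lambda\ge1$ if $\zeta>0$, such that $\E_\Psi:=E_\Psi+\lambda L_\Psi$ satisfies
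\[
\E_\Psi'+cD_\Psi\le CZ_\Psi,\qquad|\E_\Psi|\le CR+\io\omega u|h|\qquad\text{on }(0,T).
\]
The constants $\lambda,c,C$ do not depend on $\Psi$.
\end{lemma}
\begin{proof}
The second estimate is immediate. For the first, let $P:=1+\log u+\zeta Y+h$, so that $\nabla P=V-\nabla g$. We have
\begin{equation}\label{Bdot}
\frac12\frac d{dt}\io\omega(|\nabla Y|^2+Y^2)=\io\omega Y_tAY-\io Y_t\nabla Y\cdot\nabla\omega .
\end{equation}
Using $\zeta AY=\zeta(u-\tau Y_t)$ and $u_t=\nabla\cdot(uV)$, we obtain
\[
E_\Psi'=-\io\omega uV\cdot(V-\nabla g)+\zeta\tau\io\omega Y_t^2+\io\omega uh_t-\io uPV\cdot\nabla\omega+\zeta\io Y_t\nabla Y\cdot\nabla\omega .
\]
The last term vanishes if $\tau=0$. Since $|\nabla\omega|=2\Psi|\nabla\Psi|$, Young's inequality and \eqref{gY} give
\begin{equation}\label{Edot}
E_\Psi'+\frac12\io\omega u|V|^2\le\tau\Big(\zeta+\frac{|\zeta|}2\Big)\io\omega Y_t^2+CZ_\Psi .
\end{equation}
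This proves the claim for $\zeta\le0$.

Let $\zeta>0$, so that $\tau=1$. Inserting $Y_t=u-AY$ shows that the right side of \eqref{Bdot} equals
\[
-\io\omega(AY)^2+\io\omega uY+\io\omega\nabla u\cdot\nabla Y+\io AY\,\nabla Y\cdot\nabla\omega .
\]
In $L_\Psi'$ the terms containing $\nabla u\cdot\nabla Y$ cancel, and
\begin{align*}
L_\Psi'={}&-\io\omega\frac{|\nabla u|^2}u-\zeta\io\omega(AY)^2+\zeta\io\omega uY+\zeta\io AY\,\nabla Y\cdot\nabla\omega\\
&+\io\omega u\Delta h+\io u\nabla h\cdot\nabla\omega-\io\omega\nabla u\cdot\nabla g-\io u(1+\log u)V\cdot\nabla\omega .
\end{align*}
The embedding $W^{1,1}\subset L^2$, applied to $\Psi u$, gives
\[
\io\omega u^2\le C\io\omega\frac{|\nabla u|^2}u+C(1+\|\nabla\Psi\|_\infty^2).
\]
Also $Y_t^2\le2u^2+2(AY)^2$. Hence there is $c_1>0$ such that, for every $\eta>0$,
\[
L_\Psi'+c_1\io\omega(u^2+Y_t^2)\le\eta\io\omega u|V|^2+C_\eta Z_\Psi .
\]
Choose $\lambda\ge\max\{1,2\zeta/c_1\}$ and $\eta=1/(4\lambda)$, and add $\lambda$ times this inequality to \eqref{Edot}.
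\end{proof}

To control $R$ by $D$ when $\zeta<0$, we use conformal charts. For $a\in\Omega$ let $\mathcal B:=B_2(0)\subset\R^2$, and for $a\in\partial\Omega$ let $\mathcal B:=B_2(0)\cap\{x_2>0\}$. There is a smooth conformal diffeomorphism $\Phi$ of $\overline{\mathcal B}$ onto a relative neighbourhood of $a=\Phi(0)$ in $\Ob$, which in the boundary case maps the flat side into $\partial\Omega$. To obtain it, apply the Riemann mapping theorem and the Kellogg--Warschawski theorem \cite[Theorem 3.6]{Po} to a smooth simply connected subdomain that shares a boundary arc around $a$ with $\Omega$.

Let $\tilde f:=f\circ\Phi$ and $\varpi:=|\Phi'|^2$, both extended evenly in $x_2$ to $B_2$ in the boundary case. Then $\varpi$ is Lipschitz and bounded away from zero. Put $U:=\varpi\tilde u$ in $B_2$ and $U:=0$ elsewhere, so that $\int U\le2m$.

The function $Y_1:=A^{-1}u$ satisfies $\|Y_1\|_3\le Cm$. By the Neumann condition, $-\Delta\tilde Y_1=U-\varpi\tilde Y_1$ in all of $B_2$. With $\Gamma:=-\frac1{2\pi}\log|\cdot|$, the difference $\tilde Y_1-\Gamma*U$ is therefore bounded in $L^1(B_2)$, with Laplacian bounded in $L^3(B_2)$. Interior regularity gives
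\begin{equation}\label{chart}
\|\nabla\tilde Y_1-\nabla\Gamma*U\|_{L^\infty(B_{3/2})}\le C .
\end{equation}
For bounded vector fields $X$, symmetrization gives
\begin{equation}\label{sym}
\int UX\cdot\nabla\Gamma*U=-\frac1{4\pi}\iint Q_X(x,y)U(x)U(y),\qquad Q_X:=\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}.
\end{equation}

\begin{lemma}\label{L:static}
Let $n=2$ and $0<\kappa m<4\pi$. There are $C,K>0$ such that all positive $u\in C^1(\Ob)$ with $\io u=m$ and all $Y\in C^2(\Ob)$ with $\partial_\nu Y=0$ satisfy
\[
\|u\|_2\le C\Lambda^K,\qquad\text{where}\quad\Lambda:=1+\|\nabla u-\kappa u\nabla Y\|_1+\|AY-u\|_2 .
\]
\end{lemma}
\begin{proof}
Let $Y_1:=A^{-1}u$, $Y_2:=Y-Y_1$ and $J:=\nabla u-\kappa u\nabla Y_1$. Then $\|Y_2\|_{H^2}\le C\Lambda$. Fix $\varrho\in(0,1)$ with $\varrho<2-\frac{\kappa m}{2\pi}$, and put
\[
S:=\sup_{a\in\Ob}\io u(x)|x-a|^{-\varrho}\,dx\ge c .
\]

\emph{Step 1: $S\le C(1+\|J\|_1)$.} In a chart,
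\[
\nabla U-\kappa U\nabla\tilde Y_1=\varpi(D\Phi)^TJ\circ\Phi+U\nabla\log\varpi\qquad\text{on }\mathcal B.
\]
Thus \eqref{chart} gives $\|\nabla U-\kappa U\nabla\Gamma*U\|_{L^1(B_{3/2})}\le C(1+\|J\|_1)$.

For $b\in B_1$ let $f(x):=(|x-b|^{-\varrho}-2^\varrho)_+$ and $X(x):=f(x)(x-b)$. Then $X\in W^{1,1}$ is supported in $B_{3/2}$, $|X|\le1$ and $\nabla\cdot X\ge(2-\varrho)f-2$. Since $f$ is a nonincreasing function of $|x-b|$,
\[
Q_X=\frac{f(x)+f(y)}2+\frac{(f(x)-f(y))(|x-b|^2-|y-b|^2)}{2|x-y|^2}\le\frac{f(x)+f(y)}2 .
\]
By \eqref{sym} and $\int U\le2m$, it follows that
\[
-C(1+\|J\|_1)\le\int(\nabla U-\kappa U\nabla\Gamma*U)\cdot X\le-\Big(2-\varrho-\frac{\kappa m}{2\pi}\Big)\int Uf+4m .
\]
So $\int Uf\le C(1+\|J\|_1)$, uniformly in $b\in B_1$. Finitely many of the sets $\Phi(B_{1/2}\cap\overline{\mathcal B})$ cover $\Ob$, and the charts are bi-Lipschitz. This proves Step 1.

\emph{Step 2.} Fix $q>2$ with $(1-\frac\varrho2)(1-\frac1q)<\frac12$. By \eqref{gauss}, $\|e^{s\Delta}u\|_\infty\le CSs^{-1+\varrho/2}$ for $s\le1$. Interpolation with $L^1$ gives
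\[
\|Y_1\|_{W^{1,q}}\le C\int_0^\infty e^{-s}(1+s^{-\frac12})\|e^{s\Delta/2}u\|_q\,ds\le CS^{1-\frac1q}.
\]
Testing $AY_1=u$ with $|\nabla Y_2|\in H^1$, we get
\[
\io u|\nabla Y_2|\le C\|Y_1\|_{H^1}\|Y_2\|_{H^2}\le C\Lambda S^{1-\frac1q}.
\]
Hence $1+\|J\|_1\le C\Lambda S^{1-1/q}$. By Step 1, both $S$ and $1+\|J\|_1$ are at most $C\Lambda^q$. Finally,
\[
\|u\|_2\le C(1+\|\nabla u\|_1)\le C\Lambda^q+C\|u\|_{\frac q{q-1}}\|\nabla Y_1\|_q\le C\Lambda^q+C\Lambda^{q-1}\|u\|_2^{2/q},
\]
and $2/q<1$.
\end{proof}

\begin{lemma}\label{L:R}
Assume \eqref{A'}. For every $\eta>0$ we have $R\le C_\eta(D+t^{-3})^\eta$ on $(0,T)$.
\end{lemma}
\begin{proof}
We first claim that $N:=1+\|u\|_2+\|AY\|_2\le C(D+t^{-3})^K$ for some $K$. Since $\|AY\|_2\le\|u\|_2+D^{1/2}$, only $\|u\|_2$ needs to be estimated. For $\zeta>0$ the definition of $D$ suffices. Otherwise, \eqref{gY} and \eqref{hb} give
\[
\|\nabla u+\zeta u\nabla Y\|_1\le(mD)^{\frac12}+Ct^{-\frac32}.
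\]
The claim now follows from $W^{1,1}\subset L^2$ if $\zeta=0$, and from Lemma \ref{L:static} with $\kappa=-\zeta$ and $AY-u=-\tau Y_t$ if $\zeta<0$.

Next let $\eta\in(0,1)$. We have $\io u\log^2u\le C_\eta(1+\io u^{1+\eta})\le C_\eta N^{2\eta}$. Choose $r<2$ so that $\frac1q:=\frac{1-\eta}r+\frac\eta4<\frac12$. By \eqref{gY},
\[
\|Y\|_\infty+\|Y\|_{H^1}\le C_\eta\|Y\|_{W^{1,q}}\le C_\eta\|Y\|_{W^{1,r}}^{1-\eta}\|Y\|_{W^{1,4}}^\eta\le C_\eta N^\eta .
\]
Thus $R\le C_\eta N^{2\eta}$, and $\eta$ is arbitrary.
\end{proof}

\begin{lemma}\label{L:global}
Assume \eqref{A'}. For $t\in(0,T)$ we have $\io u\log u\le Ct^{-4}$ and $\int_0^ts^4D(s)\,ds\le C$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{lower}
\E\ge c\io u\log u-\frac Ct .
\end{equation}
For $\zeta\ge0$ this follows from $Y\ge0$, \eqref{hb} and the choice of $\lambda$. Let $\kappa:=-\zeta>0$. We use the Moser--Trudinger inequality \cite{CY,NSY}: for every $\eta>0$ and $f\in H^1(\Omega)$,
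\[
\log\io e^f\le\Big(\frac1{8\pi}+\eta\Big)\|\nabla f\|_2^2+C_\eta(1+\|f\|_1).
\]
Jensen's inequality gives $\io uf\le\io u\log u+m\log\io e^f-m\log m$. Taking $f=\kappa Y/(1-\eta)$, we find
\[
\kappa\io uY\le(1-\eta)\io u\log u+\Big(\frac1{8\pi}+\eta\Big)\frac{m\kappa^2}{1-\eta}\|\nabla Y\|_2^2+C_\eta .
\]
As $\kappa m<4\pi$, the coefficient of $\|\nabla Y\|_2^2$ is at most $\kappa/2$ for small $\eta$. This proves \eqref{lower}.

By \eqref{hb}, Lemma \ref{L:en}, and Lemma \ref{L:R} with $\eta=\frac12$,
\[
(t^4\E)'+ct^4D\le Ct^2+Ct^3R\le C+Ct^3D^{\frac12}\le C+\frac c2t^4D .
\]
For each regular solution $\E$ is bounded near $t=0$. Integrate from $0$, and use \eqref{lower} and $\io u\log u\ge-C$.
\end{proof}

\subsection{The parabolic-elliptic case in arbitrary dimension}

\begin{lemma}\label{L:ell}
Assume \eqref{B} or \eqref{C}. Then $\Tm=\infty$ and \eqref{poly} holds, with $K=1$ under \eqref{B}.
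\end{lemma}
\begin{proof}
It suffices to prove \eqref{poly} on $(0,T)$. This gives $\Tm>1$ for all regular solutions, and time shifts do the rest.

Assume \eqref{B}. Splitting the second integral in \eqref{zrep} at a small fixed $s$ gives
\[
\Delta z\le-\zeta u+\frac\zeta2\|u\|_\infty+C_1 .
\]
Let $\bar u(t):=L(1+1/t)$ with $L:=4\max\{1,C_1\}/\zeta$. Suppose that $\max u(\cdot,t)$ reaches $\bar u(t)$ for a first time $t>0$. At a maximum point we have $\nabla u=0$ and $\Delta u\le0$. By the Neumann condition, this is true on the boundary as well. There,
\[
-\frac L{t^2}\le u_t\le u\Delta z\le-\frac\zeta2\bar u^2+C_1\bar u\le-\frac\zeta4\bar u^2<-\frac L{t^2},
\]
which is impossible.

Assume \eqref{C}. If $\sigma=0$, then $k\equiv0$ and $z\equiv0$. If $n\le3$, then $|k(s)|\le Cse^{-cs}$ and \eqref{LpLq} give $\|z\|_\infty+\|\nabla z\|_4\le C$. In both cases Lemma \ref{L:drift} applies.

If $\sigma>0$, then $k'\ge c$ on some interval $(0,s_0)$ with $s_0\le1$. So \eqref{zrep} gives
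\begin{equation}\label{sign}
\Delta z\le C-c\int_0^{s_0}e^{s\Delta}u\,ds\le C .
\end{equation}
For $y:=\io u^{2n}$ we obtain $y'+c\io|\nabla u^n|^2\le Cy$. The Gagliardo--Nirenberg inequality and mass conservation turn this into $y'+cy^{1+\frac2{n(2n-1)}}\le C$. Hence $y\le Ct^{-n(2n-1)/2}$. Since $\|\nabla z\|_{2n}\le C\|u\|_{2n}$, Lemma \ref{L:drift} on $(\frac t2,t)$ finishes the proof.
\end{proof}

For $\tau=0$ we introduce
\[
F:=\io u\log u+\frac12\io uz,\qquad b_s:=\io u\,e^{s\Delta}u=\|e^{s\Delta/2}u\|_2^2 .
\]
Note that $\io uz=\int_0^\infty k(s)b_s\,ds$ and $0\le b_s\le C(1+s^{-n/2})$.

\begin{lemma}\label{L:F}
Assume \eqref{B} or \eqref{C}. Then $\int_{t/2}^{3t}|F|\le Ct^{\frac1{2n}}$ for $t\in(0,\frac13)$.
\end{lemma}
\begin{proof}
By \eqref{poly}, $|\io u\log u|\le C\log(e/t)$ on $(\frac t2,3t)$. This suffices in the cases where $z$ was shown to be bounded. In the remaining cases let $\rho:=s_0t^{1/n}$, with $s_0:=1$ under \eqref{B}. Then
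\[
\Big|\io uz\Big|\le\int_0^\rho|k(s)|b_s\,ds+Ct^{-\frac12}.
\]
Under \eqref{B}, the first term on the right is at most $C\rho/t$ on $(\frac t2,3t)$. Under \eqref{C} with $\sigma>0$, it is at most $C\rho\int_0^{s_0}b_s\,ds$, and \eqref{sign} gives
\[
\frac d{dt}\io u\log u\le\io u\Delta z\le C-c\int_0^{s_0}b_s\,ds .
\]
In both cases its integral over $(\frac t2,3t)$ is at most $C\rho\log(e/t)$. The claim follows.
\end{proof}

\section{Bounds for positive times and passage to the limit}

\begin{lemma}\label{L:inf}
Assume \eqref{A}, \eqref{B} or \eqref{C}. Then $\Tm=\infty$, and $\|u(t)\|_\infty\le C(t_0)$ for $t\ge t_0>0$.
\end{lemma}
\begin{proof}
By Lemma \ref{L:ell} and time shifts, it suffices to assume \eqref{A'} and to prove the bound for $t_0\le t<T$. Constants may now depend on $t_0$. On $[\frac{t_0}4,T)$ the quantities $\io u\log u$, $\|\nabla(h+g)\|_\infty$ and $\|Y\|_3$ are bounded. The function $\ell:=1+\tau\|Y_t\|_2^2$ has bounded integral there, by Lemma \ref{L:global}.

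We argue as in \cite{BHN,NSY}. Put $y:=1+\io u^2$. Then
\[
y'+2\io|\nabla u|^2=-2\io u\nabla u\cdot\nabla(h+g)+\zeta\io u^2(\tau Y_t+Y-u).
\]
We have $\io u^2|Y_t|\le C\|u\|_{H^1}\|u\|_2\|Y_t\|_2$ and $\io u^2Y\le\io u^3+C$. For $L\ge2$, the Gagliardo--Nirenberg inequality and the entropy bound give
\[
\io u^3\le C\|u\|_{H^1}^2\|(u-L)_+\|_1+CL^3\le\frac C{\log L}\|u\|_{H^1}^2+CL^3 .
\]
Choose $L$ large and use $\|u\|_2^4\le C\|u\|_{H^1}^2$. This yields $y'+cy^2\le C\ell y$, that is, $(1/y)'\ge c-C\ell/y$. Thus $1/y(t)\ge c\,(t-\frac{t_0}4)$, and $\|u\|_2\le C$ on $[\frac{t_0}2,T)$.

By \eqref{LpLq} and $\|Y\|_1\le m$, we get $\|\nabla Y\|_4\le C$ on $[\frac{3t_0}4,T)$. So $\|\nabla z\|_4\le C$ there, and Lemma \ref{L:drift} applies.
\end{proof}

\begin{lemma}\label{L:limit}
Assume \eqref{A}, \eqref{B} or \eqref{C}. Along some sequence $\varepsilon\searrow0$, the approximate solutions converge in $C^{2,1}\times C^{2,\tau}\times C^{2,\tau}$, on compact subsets of $\Ob\times(0,\infty)$, to a nonnegative classical solution of \eqref{P}.
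\end{lemma}
\begin{proof}
Lemma \ref{L:inf}, the mass bounds and \eqref{LpLq} bound $u_\varepsilon$ in $L^\infty$ and $v_\varepsilon,w_\varepsilon$ in $W^{1,\infty}$, uniformly for $t\ge t_0>0$. Local H\"older estimates \cite{PV} then apply to $u_\varepsilon$. Gradient and Schauder estimates \cite{Li,LSU} with a cutoff in time give uniform H\"older bounds for all derivatives in question. This standard bootstrap is written out in \cite[Lemmas 4.3--4.5]{H2}; it uses only the bounds just stated and works in any dimension. The Arzel\`a--Ascoli theorem finishes the proof.
\end{proof}

\section{Attainment of the initial data}

For $\tau=0$ the free energy controls the motion of mass directly.

\begin{lemma}\label{L:moveF}
Let $\tau=0$. Every positive classical solution of mass $m$ on an interval containing $(0,3t]$ satisfies $F'=-\io u|V|^2$. Moreover, for Lipschitz $\varphi$,
\[
\Big|\io(u(2t)-u(t))\varphi\Big|^2\le2m\|\nabla\varphi\|_\infty^2\int_{t/2}^{3t}|F| .
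\]
\end{lemma}
\begin{proof}
The identity holds because the map $u\mapsto z$ in \eqref{zrep} is symmetric. The left side of the inequality equals
\[
\Big|\int_t^{2t}\!\!\io uV\cdot\nabla\varphi\Big|^2\le mt\,\|\nabla\varphi\|_\infty^2\,(F(t)-F(2t)).
\]
By monotonicity, $F(t)\le\frac2t\int_{t/2}^tF$ and $F(2t)\ge\frac1t\int_{2t}^{3t}F$.
\end{proof}

For $\tau=1$ we need a weight that vanishes where $h$ is large and varies mainly where $h$ is much smaller. We construct it on the range of the test function.

\begin{lemma}\label{L:weight}
Let $t\in(0,1)$, $c_0>0$ and $\Theta(r):=\int_\R e^{-c_0(r-r')^2/t}\,d\mu'(r')$, where $\mu'\geq0$ is a measure of mass at most $2M$. There is a Lipschitz, piecewise $C^1$ function $\psi:\R\to[0,1]$ with
\[
\psi\Theta\le t^{\frac1{10}},\qquad\Theta|\psi'|\le Ct^{\frac1{10}},\qquad|\psi'|\le Ct^{-\frac15},\qquad|\{\psi<1\}|\le Ct^{\frac1{10}},
\]
where $C=C(c_0,M)$. If $\mu'=0$, then $\psi\equiv1$.
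\end{lemma}
\begin{proof}
Divide $\R$ into closed cells $I_j$ of length $t^{1/5}\ge t^{1/2}$. Then $\sum_j\max_{I_j}\Theta\le C$ and $\int_\R\Theta\le Ct^{1/2}$. Call a cell heavy if $\max_{I_j}\Theta>t^{1/10}$. There are at most $Ct^{-1/10}$ heavy cells.

Put $\psi:=0$ at the endpoints of heavy cells and $\psi:=1$ at all other endpoints. On each cell, interpolate so that $\psi'$ is a constant multiple of $(\Theta+t^{3/10})^{-1}$. Then $\psi=0$ on heavy cells, and $\psi=1$ outside the heavy cells and their neighbours. This gives the first and last estimates. By the Cauchy--Schwarz inequality,
\[
\int_{I_j}\frac{dr}{\Theta+t^{3/10}}\ge\frac{t^{2/5}}{\int_{I_j}(\Theta+t^{3/10})}\ge ct^{-\frac1{10}} .
\]
Hence $(\Theta+t^{3/10})|\psi'|\le Ct^{1/10}$, which gives the other two.
\end{proof}

\begin{lemma}\label{L:move}
Assume \eqref{A'}. For $t\in(0,\frac13)$ and $\varphi\in C^1(\Ob)$,
\[
\Big|\io(u(2t)-u(t))\varphi\Big|\le Ct^{\frac1{20}}\|\nabla\varphi\|_\infty .
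\]
\end{lemma}
\begin{proof}
As $\Omega$ is smooth and connected, we may normalize so that $|\varphi(x)-\varphi(y)|\le|x-y|$. Let $\mu'$ be the image of $\mu$ under $\varphi$, and let $\Theta$ be as in Lemma \ref{L:weight}. For a suitable $c_0$, \eqref{hb} shows that, at all times in $I:=(\frac t2,3t)$,
\[
|h|+t^{\frac12}|\nabla h|+t|h_t|+t|\Delta h|\le Ct^{-1}\Theta(\varphi(x)).
\]
Take $\psi$ from Lemma \ref{L:weight} and put $\Psi:=\psi\circ\varphi$. Then $\Psi\equiv1$ if $\tau=0$. Moreover $|\nabla\Psi|\le|\psi'\circ\varphi|$ almost everywhere off the preimage of the cell endpoints, and $\nabla\Psi=0$ almost everywhere on that preimage. Consequently, on $I$,
\[
Z_\Psi\le C\big(t^{-\frac{19}{10}}+t^{-\frac95}+t^{-\frac75}+t^{-\frac25}R\big),\qquad|\E_\Psi|\le C\big(R+t^{-\frac9{10}}\big).
\]
Lemma \ref{L:R} with $\eta=\frac1{10}$, H\"older's inequality and Lemma \ref{L:global} give
\[
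\int_IR\le Ct^{\frac9{10}}\Big(\int_ID+t^{-2}\Big)^{\frac1{10}}\le Ct^{\frac12}.
\]
Multiply the differential inequality of Lemma \ref{L:en} by a time cutoff that is supported in $I$, equals $1$ on $[t,2t]$, and has derivative at most $C/t$ in modulus. Integration gives
\[
\int_t^{2t}\!\!\io\Psi^2u|V|^2\le C\int_I\Big(Z_\Psi+\frac{|\E_\Psi|}t\Big)\le Ct^{-\frac9{10}} .
\]
Now let $f(r):=\int_0^r\psi$. Then $\nabla f(\varphi)=\Psi\nabla\varphi$, and $|f(r)-r|\le Ct^{1/10}$ for all $r$. Therefore
\[
\Big|\io(u(2t)-u(t))\varphi\Big|\le Ct^{\frac1{10}}+\int_t^{2t}\!\!\io\Psi u|V|\le Ct^{\frac1{10}}+\big(Cmt\cdot t^{-\frac9{10}}\big)^{\frac12}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $(u,v,w)$ be the limit from Lemma \ref{L:limit}. Part (a) follows from Lemmas \ref{L:ell} and \ref{L:inf}. Put $\theta:=\min\{\frac1{20},\frac1{4n}\}$. Apply Lemma \ref{L:move}, or Lemmas \ref{L:F} and \ref{L:moveF}, on the intervals $(2^{-j-1}t,2^{-j}t)$ and sum over $j\geq0$. This gives
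\[
\Big|\io\big(u_\varepsilon(t)-e^{\varepsilon\Delta}u_0\big)\varphi\Big|\le Ct^\theta\|\nabla\varphi\|_\infty\qquad\text{for }t\in(0,\tfrac12).
\]
Letting $\varepsilon\searrow0$ proves (b). By mass conservation and density, $u(t)\to u_0$ in $\Mp$.

Let $\tau=1$ and $r\in[1,2)$. Duhamel's formula and \eqref{LpLq} give
\[
\|v_\varepsilon(t)-e^{-\beta t}e^{(t+\varepsilon)\Delta}v_0\|_{W^{1,r}}\le C_rt^{\frac1r-\frac12}\qquad\text{for }t\le1.
\]
Hence $v(t)-e^{-\beta t}e^{t\Delta}v_0\to0$ as $t\searrow0$ in every $W^{1,r}$ with $r<2$, and so in every $L^p$ with $p<\infty$. All assertions about $v$ now follow from the continuity of the heat semigroup at $t=0$. The argument for $w$ is identical.
\end{proof}

\section{Data that cannot be smoothed out}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that a local solution exists. It has mass $m$, and $u>0$ by the strong maximum principle. In this proof constants may depend on the solution, and $t$ is small. We use repeatedly that
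\[
\frac d{dt}\io u\varphi=\io u(\Delta\varphi-\nabla z\cdot\nabla\varphi)\qquad\text{for }\varphi\in C^2(\Ob)\text{ with }\partial_\nu\varphi=0 .
\]

(i) Let $\kappa:=-\zeta$. As in \eqref{gY}, $z=-\kappa A^{-1}u+g$ with $\nabla g$ bounded. Take a chart at $a$ and a radial function $0\le\vartheta\in C_c^\infty(B_1)$ that equals $|x|^2$ near $0$. Then $\varphi:=\vartheta\circ\Phi^{-1}$, extended by zero, satisfies the Neumann condition. With the Lipschitz field $X:=\varpi^{-1}\nabla\vartheta$, \eqref{chart} and \eqref{sym} give
\[
\frac d{dt}\io u\varphi=\frac12\int U\varpi^{-1}\Delta\vartheta-\frac\kappa{8\pi}\iint Q_X(x,y)U(x)U(y)+O\Big(\io u|\nabla\varphi|\Big).
\]
The kernel $Q_X$ is bounded and tends to $2/\varpi(0)$ as $(x,y)\to(0,0)$. As $t\searrow0$, $U$ converges to the point mass $2m$ at the origin. So the right side tends to $(4m-\kappa m^2/\pi)/\varpi(0)<0$. But $\io u\varphi$ is nonnegative and tends to $0$, a contradiction.

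(ii) Let $0\le\varphi\in C_c^\infty(\Omega)$ equal $|x-a|^2$ near $a$. Put
\[
G(x):=\int_0^\infty k(s)(4\pi s)^{-2}e^{-|x|^2/4s}\,ds.
\]
The functions $v$ and $w$ differ from the corresponding whole-space potentials of $u1_\Omega$ by solutions of the homogeneous equations that are bounded in $L^1(\Omega)$. Hence $\nabla z=\nabla G*(u1_\Omega)+O(1)$ on the support of $\varphi$. We have $\nabla G(x)=-q(|x|)x/|x|^2$, where
\[
q(r)=\frac1{32\pi^2}\int_0^\infty\frac{k(r^2s)}{r^2s}\,s^{-2}e^{-\frac1{4s}}\,ds .
\]
The function $q$ is bounded, and $q(r)\to\alpha\sigma/(8\pi^2)$ as $r\to0$. Therefore
\[
\frac d{dt}\io u\varphi=\io u\Delta\varphi+\frac12\iint q(|x-y|)Q_{\nabla\varphi}(x,y)u(x)u(y)+O\Big(\io u|\nabla\varphi|\Big).
\]
As $t\searrow0$ this tends to $8m+\alpha\sigma m^2/(8\pi^2)<0$. We conclude as in (i).

(iii) Let $j:=0$ if $\zeta<0$ and $j:=1$ otherwise. Then $n>2j+2$, and $k(s)\le-cs^j$ on some interval $(0,s_0)$. If \eqref{poly} holds, it follows that
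\begin{equation}\label{Fup}
F(t)\le C\log\frac et-c\int_0^{s_0}s^jb_s\,ds .
\end{equation}
Since $F$ is nonincreasing, it is bounded below near $t=0$. Thus $|F(t)|\le C\log(e/t)$. Lemma \ref{L:moveF} with $\varphi=|x-a|$ and dyadic summation give $\io u(t)|x-a|\le Ct^{1/3}$.

For $s\in(t^{2/3},2t^{2/3})$, \eqref{gauss} then gives $\io|x-a|\,e^{s\Delta/2}u(t)\le Ct^{1/3}$. So at least half the mass of $e^{s\Delta/2}u(t)$ lies in a ball of radius $Ct^{1/3}$, and $b_s\ge ct^{-n/3}$. Now \eqref{Fup} yields
\[
F(t)\le C\log(e/t)-ct^{(2j+2-n)/3}\to-\infty,
\]
a contradiction.

(iv) Assume $a=0$ and write $x=(x_1,x')$. Choose $r\in(0,\frac16)$ so that the cylinders $\mathcal C_i:=\{|x_1|<ir,\ |x'|<ir\}$, $i\le3$, are relatively compact in $\Omega$. Let $v_0$ be the measure with density $1+x_1$ on the segment $\{|x_1|<3r,\ x'=0\}$.

The assumptions give $\beta=\delta$ and $z_t=\Delta z-\beta z$. Hence $z=-\chi e^{-\beta t}e^{t\Delta}v_0$. Put
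\[
H:=e^{-|x'|^2/4t},\qquad B(t):=\chi e^{-\beta t}(4\pi t)^{-\frac{n-1}2}.
\]
The functions $e^{t\Delta}v_0$ and $(4\pi t)^{-(n-1)/2}(1+x_1)H$ solve the heat equation in $\mathcal C_3$ with the same initial trace and with bounded $L^1$ norms. Their difference, extended by zero to $t\le0$, is caloric and therefore smooth. Thus
\[
-\nabla z=B\,\nabla\big((1+x_1)H\big)+O(1)\qquad\text{on }\mathcal C_2 .
\]
Let $\eta_1(x_1)$ and $\eta_2(x')$ be cutoffs with values in $[0,1]$, equal to $1$ on $\{|\cdot|\le r\}$ and supported in $\{|\cdot|<2r\}$. Terms containing $\nabla\eta_2$ below are $O(1)$, since $H$ is exponentially small on their support.

For $\varphi:=|x'|^2\eta_1^n\eta_2$, the bound $1+x_1\ge\frac12$ gives
\[
-\nabla z\cdot\nabla\varphi\le BH\eta_2|x'|^2\Big(C\eta_1^{n-1}-\frac{\eta_1^n}{2t}\Big)+C\le CBt^{n-1}+C\le C .
\]
So $\io u\varphi\le Ct$. The mass outside $\mathcal C_1$ tends to $0$ as $t\searrow0$. Hence, for some $L$ and all small $t$, the set $\mathcal C_1\cap\{|x'|\le L\sqrt t\}$ carries mass at least $m/2$.

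Now take $\varphi:=x_1\eta_1\eta_2$, for which $\partial_1\varphi=1$ on $\mathcal C_1$. Then
\[
\frac d{dt}\io u\varphi\ge B\io uH\,\partial_1\varphi-C\ge B\Big(\frac m2e^{-L^2/4}-o(1)\Big)-C .
\]
Since $n\ge3$, $B$ is not integrable at $t=0$. This contradicts the boundedness of $\io u\varphi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Sufficiency is contained in Theorem \ref{T1}. If neither \eqref{B} nor \eqref{C} holds, then either $\zeta<0$, or $\zeta=0$, $\sigma<0$ and $n\ge4$. For large $m$, one of parts (i)--(iii) of Theorem \ref{T2} applies.
\end{proof}

\end{document}
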